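\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\dv}{\underline{\dim}\,}
\renewcommand{\mod}{\mathrm{mod}\,}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{On Leclerc's cluster structures before localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coordinate ring of an open Richardson variety of simply laced type is a
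localization of Leclerc's algebra of double invariants, and it is now known to be a
cluster algebra. We study what remains if the frozen variables are not inverted.
Every cluster-tilting object of Leclerc's category makes the algebra of double
invariants an upper cluster algebra. It is the corresponding cluster algebra for all
open Richardson varieties of a given group if and only if the group is of type $A_n$
with $n\leq 5$. In type $A$, the equality fails for almost all open Richardson
varieties. In types $D$ and $E$, the cluster algebra need not be noetherian.
\end{abstract}

\maketitle

\section{Introduction}

Leclerc \cite{Lec16} described the coordinate ring of an open Richardson variety
$\cR_{v,w}$ as a localization of an algebra of double invariants
$\C[N]^{v,w}$. He showed that this algebra is spanned by the cluster characters of
the objects of a Frobenius category $\cc_{v,w}$, and he conjectured that this
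category yields a cluster structure on $\cR_{v,w}$. Cao and Keller \cite{CK22}
obtained an upper cluster structure from M\'enard's seed \cite{Men22}. The
conjecture has since been settled: see \cite{CGGLSS,GLSB} for the cluster structure
and \cite{SSB,Bi26} for the comparison with Leclerc's own seed.

In these results, the frozen variables are inverted. However, the algebra which is
categorified by $\cc_{v,w}$, and also by the monoidal category of
Kashiwara--Kim--Oh--Park \cite{KKOP18}, is $\C[N]^{v,w}$ itself. For $v=e$, Geiss,
Leclerc and Schr\"oer \cite{GLS11} proved that it is a cluster algebra with non
invertible coefficients. In this note, we decide whether this extends to all $v$.
For a basic cluster-tilting object $T$ of $\cc_{v,w}$, let $\ca^+(T)$ and $\cu^+(T)$
be the associated cluster algebra and upper cluster algebra with non invertible
coefficients.

\begin{theorem} \label{thm:main}
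Let $\Delta$ be a simply laced Dynkin diagram with Weyl group $W$.
\begin{itemize}
\item[a)] We have $\cu^+(T)=\C[N]^{v,w}$ for all $v\leq w$ in $W$ and all $T$.
\item[b)] If $\Delta=A_n$ with $n\leq 5$, we have $\ca^+(T)=\C[N]^{v,w}$ for all
$v\leq w$ and all $T$. For every other $\Delta$, there are $v\leq w$ such that
$\C[N]^{v,w}$ is not even generated by the characters of all rigid objects of
$\cc_{v,w}$.
\item[c)] If $\Delta=A_n$, the proportion of the pairs $v\leq w$ for which these
characters generate $\C[N]^{v,w}$ tends to $0$ as $n$ tends to infinity.
\item[d)] If $\Delta$ is of type $D$ or $E$, there are $v\leq w$ such that
$\ca^+(T)$ is not noetherian for any $T$.
\end{itemize}
\end{theorem}

Part a) extends the main theorem of \cite{CK22} to non invertible coefficients and
to arbitrary cluster-tilting objects, whether or not they are reachable from
M\'enard's. Its proof is a variant of known factoriality arguments
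\cite{GLS13,FP16}. The main point is b). It shows in particular that the inversion
of the frozen variables in the monoidal categorification of \cite{Bi24} cannot be
avoided. The obstruction comes from the invariants of a Levi subgroup. They form a
subalgebra of $\C[N]^{v,w}$ whose homogeneous elements have all their factors in it,
and this subalgebra may contain too few characters of rigid modules.

The non rigid modules we meet in types $D_4$ and $A_5$ correspond to Leclerc's
imaginary vectors \cite{Lec03}, cf.~\cite{GLS05}. For abstract seeds, it is known
that the equality of a cluster algebra with its upper cluster algebra may depend on
the inversion of coefficients \cite{BMS19}. We do not settle the question of
\cite{CK22} on freezing with \emph{invertible} coefficients, nor the reachability of
all cluster-tilting objects, cf.~section~\ref{s:reduction}.

\section{Open Richardson varieties} \label{s:Richardson}

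Let $I$ be the set of vertices of $\Delta$ and $G$ the associated simply connected
complex group. Let $N$ and $N^-$ be the unipotent radicals of two opposite Borel
subgroups. We write $\alpha_i$ for the simple roots and $(\,,)$ for the invariant
form with $(\alpha_i,\alpha_i)=2$. The algebra $\C[N]$ is graded by the monoid
generated by the $\alpha_i$. We call its degrees \emph{weights} and identify them
with dimension vectors.

For $v\leq w$ in $W$, put $N(v)=N\cap v^{-1}N^-v$ and $N'(w)=N\cap w^{-1}Nw$. These
groups are generated by the root subgroups of the positive roots $\alpha$ with
$v\alpha<0$, respectively $w\alpha>0$. We consider the graded subalgebra
\[
\C[N]^{v,w}={}^{N(v)}\C[N]^{N'(w)}
\]
of the functions invariant under $N(v)$ on the left and under $N'(w)$ on the right.
A connected unipotent group fixes each factor of a non zero invariant polynomial.
Hence $\C[N]^{v,w}$ is factorial and its units are the non zero constants.

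For $J\subseteq I$, let $L_J$ be the derived group of the standard Levi subgroup and
$w_J$ the longest element of its Weyl group. We have $N=N_J\ltimes N^J$, where
$N_J=N\cap L_J$ and $N^J$ is the unipotent radical of the standard parabolic
subgroup. Put
\[
D_J={}^{N_J}\C[N]^{N_J}.
\]
Restriction to $N^J$ identifies $D_J$ with the algebra of the functions on $N^J$
which are invariant under conjugation by $N_J$. We call a weight $\beta$
\emph{$J$-neutral} if $(\beta,\alpha_j)=0$ for all $j\in J$. Since a highest weight
vector of weight zero is invariant, the sum $D_J^0$ of the components of $J$-neutral
weight satisfies
\begin{equation} \label{eq:Levi}
D_J^0\cong\C[N^J]^{L_J}.
\end{equation}

Let $J\subseteq K\subseteq I$. We say that $(v,w)$ \emph{contains the pattern}
$(K,J)$ if
\[
N(v)\cap N_K=N_J=N'(w)\cap N_K.
\]
For example, the pair $(w_J,w_Kw_J)$ contains this pattern. The functions whose
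weight is supported in $K$ are those pulled back from $N/N^K=N_K$, and the images of
$N(v)$ and $N'(w)$ in this quotient are their intersections with $N_K$. Thus, if
$(v,w)$ contains $(K,J)$, we have
\begin{equation} \label{eq:pattern}
\C[N]^{v,w}_\beta=(D_J)_\beta \quad\text{for all $\beta$ supported in $K$.}
\end{equation}

\section{Additive categorification} \label{s:categorification}

Let $\Lambda$ be the preprojective algebra of $\Delta$ over $\C$. We write $S_i$ for
its simple modules and $P_i$ for their projective covers. For finite-dimensional
modules $M$ and $M'$, Crawley-Boevey's formula \cite{CB00} states that
\begin{equation} \label{eq:CB}
\dim\Ext^1(M,M')=\dim\Hom(M,M')+\dim\Hom(M',M)-(\dv M,\dv M').
\end{equation}
The module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. We use the following properties
of the cluster character $\phi:\mod\Lambda\to\C[N]$.

\begin{theorem}[\cite{Lus00,CBS02,GLS05,GLS07,GLS08}] \label{thm:phi}
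\mbox{}
\begin{itemize}
\item[a)] The function $\phi_M$ is non zero and of weight $\dv M$. We have
$\phi_{M\oplus M'}=\phi_M\phi_{M'}$.
\item[b)] The invariance of $\phi_M$ under the root subgroup of $\alpha_i$ is
equivalent, on one side, to $\Hom(S_i,M)=0$ and, on the other side, to
$\Hom(M,S_i)=0$.
\item[c)] If $\Ext^1(M,M')\neq 0$, then $\phi_M\phi_{M'}$ is a linear combination of
the $\phi_E$, where $E$ runs through the middle terms of the non split extensions of
$M$ by $M'$ and of $M'$ by $M$. If $\Ext^1(M,M')$ is one-dimensional, it is the sum
of the two such characters.
\item[d)] The generic values $\rho_Z$ of $\phi$ on the irreducible components $Z$ of
the module varieties form a basis of $\C[N]$. Each $\rho_Z$ is the product of the
$\rho_{Z'}$ for the indecomposable components $Z'$ occurring in its generic
decomposition. A module is rigid if and only if its orbit is open. In particular,
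non isomorphic rigid modules have linearly independent characters.
\end{itemize}
\end{theorem}

Leclerc's category is $\cc_{v,w}=\cc^v\cap\cc_w$, where $\cc_w$ is the torsion class
associated with $w$ and $\cc^v$ the torsion-free class associated with $v$.

\begin{theorem}[Leclerc \cite{Lec16}, using \cite{BIRS09,GLS11}] \label{thm:Leclerc}
\mbox{}
\begin{itemize}
\item[a)] The category $\cc_{v,w}$ is a stably $2$-Calabi--Yau Frobenius category
with a cluster structure in the sense of \cite{BIRS09}. Its basic cluster-tilting
objects have $l(w)-l(v)$ indecomposable summands.
\item[b)] The algebra $\C[N]^{v,w}$ is spanned by the $\phi_M$, $M\in\cc_{v,w}$. The
$\rho_Z$ such that the generic module of $Z$ lies in $\cc_{v,w}$ form a basis of it.
\item[c)] The coordinate ring $\C[\cR_{v,w}]$ is the localization of $\C[N]^{v,w}$
at the characters of the projective objects of $\cc_{v,w}$.
\end{itemize}
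\end{theorem}

By b), a rigid module $M$ lies in $\cc_{v,w}$ if and only if $\phi_M$ lies in
$\C[N]^{v,w}$. Let $R_{v,w}$ be the subalgebra generated by the characters of the
rigid objects of $\cc_{v,w}$. Let $\cc(J)$ be the category of the modules having no
$S_j$, $j\in J$, in their top or in their socle. By Theorem~\ref{thm:phi} b), we have
$M\in\cc(J)$ if and only if $\phi_M\in D_J$.

\begin{lemma} \label{lem:neutral}
Suppose that $(v,w)$ contains the pattern $(K,J)$. Let $\beta\neq0$ be a $J$-neutral
weight supported in $K$ which is not the sum of two non zero $J$-neutral weights.
Then $(R_{v,w})_\beta$ is spanned by the characters of the rigid modules of $\cc(J)$
with dimension vector $\beta$.
\end{lemma}

\begin{proof}
Consider a product $\phi_{M_1}\cdots\phi_{M_s}$ of weight $\beta$, where the $M_i$
are non zero rigid objects of $\cc_{v,w}$. Each $M_i$ is supported in $K$, so it lies
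in $\cc(J)$ by (\ref{eq:pattern}). Formula (\ref{eq:CB}) gives
\[
(\dv M_i,\alpha_j)=-\dim\Ext^1(M_i,S_j)\leq 0 \quad\text{for $j\in J$.}
\]
For fixed $j$, these numbers add up to zero. Hence each $\dv M_i$ is $J$-neutral and
we have $s=1$. Conversely, the rigid modules in the statement lie in $\cc_{v,w}$ by
(\ref{eq:pattern}).
\end{proof}

\section{Upper cluster structure} \label{s:upper}

Let $T=T_1\oplus\cdots\oplus T_m$ be any basic cluster-tilting object of
$\cc_{v,w}$, numbered so that $T_1,\ldots,T_r$ are the non projective summands. Put
$x_i=\phi_{T_i}$. The monomials in the $x_i$ are the characters of pairwise non
isomorphic rigid modules, so the $x_i$ are algebraically independent. Put
\[
\cl^+(T)=\C[x_1^{\pm1},\ldots,x_r^{\pm1},x_{r+1},\ldots,x_m].
\]
For $k\leq r$, let $T_k^*$ be the new summand of the mutation $\mu_kT$ and $x_k^*$
its character. Theorems~\ref{thm:phi} c) and \ref{thm:Leclerc} a) show that
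$x_kx_k^*=p_k$, where $p_k$ is the exchange binomial given by the ice quiver $Q(T)$.
Its two monomials are coprime and non constant, since the middle terms of the
exchange sequences are non zero and have no summand in common.

Thus $\ca^+(T)$ is generated by the characters of the summands of the objects $T'$
reachable from $T$, and $\cu^+(T)$ is the intersection of the rings $\cl^+(T')$. In
particular, we have
\[
\ca^+(T)\subseteq R_{v,w}\subseteq\C[N]^{v,w}.
\]
We write $\cu(T)$ for the upper cluster algebra with invertible coefficients.

\begin{theorem} \label{thm:upper}
We have $\cu^+(T)=\C[N]^{v,w}$ and $\cu(T)=\C[\cR_{v,w}]$.
\end{theorem}

\begin{proof}
Put $S=\C[N]^{v,w}$. We first show that $\phi_M\in\cl^+(T)$ for each
$M\in\cc_{v,w}$, by induction on $\dim\Ext^1(T,M)$. If this number vanishes, then $M$
lies in $\mathrm{add}\,T$ and $\phi_M$ is a monomial. Otherwise, choose $k\leq r$
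with $\Ext^1(T_k,M)\neq0$. A non split sequence $0\to M\to E\to T_k\to 0$ yields an
exact sequence
\[
\Hom(T,T_k)\to\Ext^1(T,M)\to\Ext^1(T,E)\to0
\]
whose first map is non zero. Hence $\dim\Ext^1(T,E)<\dim\Ext^1(T,M)$. For a non split
sequence $0\to T_k\to E\to M\to0$, the same inequality follows by applying
$\Hom(?,T)$ and the symmetry of (\ref{eq:CB}). In both cases $E$ lies in $\cc_{v,w}$.
By Theorem~\ref{thm:phi} c) and the induction hypothesis, $x_k\phi_M$ lies in
$\cl^+(T)$, and so does $\phi_M$. As this holds for every $T$, we obtain
\begin{equation} \label{eq:Laurent}
\cl^+(T)=S[x_1^{-1},\ldots,x_r^{-1}] \quad\text{and}\quad S\subseteq\cu^+(T).
\end{equation}

Next we show that $x_k$ is irreducible in $S$ for $k\leq r$. Suppose that $x_k=gh$.
Then $g$ and $h$ are units of $\cl^+(T)$, hence scalar multiples of Laurent monomials
in $x_1,\ldots,x_r$. If $x_j$ had a negative exponent in one of them, then $p_j$
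would be invertible in $\cl^+(\mu_jT)$, which is false. So $g$ or $h$ is constant.
The same argument applies to the $x_k^*$. These primes of the factorial ring $S$ are
pairwise non associate, by Theorem~\ref{thm:phi} d).

Now let $u\in\cu^+(T)$. By (\ref{eq:Laurent}), the only primes which can divide the
denominator of $u$ are $x_1,\ldots,x_r$. By (\ref{eq:Laurent}) for $\mu_kT$, the
prime $x_k$ does not divide it. Hence $u\in S$. The same reasoning in the factorial
ring $S[x_{r+1}^{-1},\ldots,x_m^{-1}]$ shows that this ring equals $\cu(T)$. We
conclude with Theorem~\ref{thm:Leclerc} c).
\end{proof}

\section{Obstructions to a cluster structure} \label{s:obstructions}

\subsection{Types $D$ and $E$} \label{ss:D4}
Suppose that $\Delta$ contains a subdiagram $K$ of type $D_4$, with central vertex
$0$ and set of leaves $J=\{1,2,3\}$. Put $v=w_J$ and $w=w_Kw_J$. We have $l(v)=3$ and
$l(w)=9$. Each reduced word for $w$ contains the three commuting letters of $v$, so
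$v\leq w$. Since $N'(w)$ contains $N^K$, all weights of $\C[N]^{v,w}$ are supported
in $K$. Therefore the rigid objects of $\cc_{v,w}$ are exactly the rigid modules of
$\cc(J)$ supported in $K$.

A module $M$ supported in $K$ is given by maps $a_j:M_0\to M_j$ and $b_j:M_j\to M_0$
with $a_jb_j=0$ and $\sum_j b_ja_j=0$. It lies in $\cc(J)$ if and only if the $a_j$
are surjective and the $b_j$ injective. It is then determined by the three operators
$n_j=b_ja_j$ on $M_0$, which have square zero and sum zero, and $M_j$ is the image of
$n_j$. Thus $M\mapsto M_0$ is an equivalence of additive categories from these
modules to the modules over the exterior algebra $E$ on two generators.

An indecomposable $E$-module $X$ is either free, or it corresponds to the
indecomposable Kronecker module
$\overline X=(\mathrm{top}\,X\rightrightarrows\mathrm{rad}\,X)$. For two non free
ones, we have
\begin{equation} \label{eq:Kronecker}
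\dim\Hom(X,Y)=\dim\Hom(\overline X,\overline Y)
+\dim\mathrm{top}\,X\cdot\dim\mathrm{rad}\,Y.
\end{equation}
Writing dimension vectors as $(d_0;d_1,d_2,d_3)$, we obtain the following list of
indecomposables. The extension groups are computed from (\ref{eq:CB}) and
(\ref{eq:Kronecker}).
\begin{itemize}
\item[1)] The free module $P$. It has dimension vector $(4;2,2,2)$ and it is rigid.
\item[2)] The modules $X_k$, $k\in\Z$, where $\overline{X_k}$ has dimension
$(k+1,k)$ for $k\geq0$ and $(|k|,|k|+1)$ for $k<0$. We have
$\dv X_k=(2|k|+1;|k|,|k|,|k|)$ and
\[
(\dv X_k,\dv X_l)=2|k||l|+|k|+|l|+2.
\]
It follows that
\begin{equation} \label{eq:Xk}
\dim\Ext^1(X_k,X_l)=\max(|k-l|-1,0).
\end{equation}
\item[3)] The modules $X$ such that $\overline X$ is regular of dimension $(l,l)$,
$l\geq 1$. They satisfy $\dim\End(X)=l^2+l$. For all but three values of the
parameter, we have $\dv X=(2l;l,l,l)$ and $\dim\Ext^1(X,X)=2l$. For the remaining
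three, one of the $n_j$ has rank $l-1$ and $\dim\Ext^1(X,X)=2l-2$. So this family
contains exactly three rigid modules $H_1,H_2,H_3$, whose dimension vectors are
$(2;0,1,1)$, $(2;1,0,1)$ and $(2;1,1,0)$.
\end{itemize}

\begin{proposition} \label{prop:D4}
For this pair $(v,w)$, we have $R_{v,w}\neq\C[N]^{v,w}$. For each $T$, the algebra
$\ca^+(T)$ equals $R_{v,w}$ and is not noetherian.
\end{proposition}

\begin{proof}
The $J$-neutral weights supported in $K$ are the multiples of $\theta=(2;1,1,1)$. By
the list, $\cc(J)$ contains modules of dimension vector $\theta$, and none of them is
rigid. Hence $\C[N]^{v,w}_\theta\neq0$ by (\ref{eq:pattern}), whereas
$(R_{v,w})_\theta=0$ by Lemma~\ref{lem:neutral}.

A basic cluster-tilting object has six indecomposable summands. By (\ref{eq:Xk}), it
is of the form
\[
X_k\oplus X_{k+1}\oplus H_1\oplus H_2\oplus H_3\oplus P.
\]
Again by (\ref{eq:Xk}), no $X_k$ is projective in $\cc_{v,w}$, and mutation at $X_k$
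or $X_{k+1}$ changes $k$ by $\pm1$. So all $X_k$ are reachable and
$\ca^+(T)=R_{v,w}$.

Grade this algebra by $\deg\phi_M=3d_0-2(d_1+d_2+d_3)$, where $d=\dv M$. The
generators $\phi_P$, $\phi_{H_j}$ and $\phi_{X_k}$ have degrees $0$, $2$ and $3$. The
component of degree $0$ is $\C[\phi_P]$. By Theorem~\ref{thm:phi} d), the component
of degree $3$ is a free $\C[\phi_P]$-module on the infinitely many $\phi_{X_k}$. This
is impossible in a noetherian graded ring.
\end{proof}

\subsection{Type $A$} \label{ss:A}
Let $m\geq2$. Suppose that $\Delta$ contains a subdiagram $K=\{1,\ldots,3m\}$ of type
$A_{3m}$. Put $q=2m+1$ and $J=K\setminus\{m,q\}$. The Levi subgroup of $SL_{3m+1}$
associated with $J$ has blocks of sizes $m$, $m+1$ and $m$. The tableau criterion for
the Bruhat order shows that $w_J\leq w_Kw_J$. For $m=2$, these permutations are
$2154376$ and $6734512$. Let
\[
\beta=(1,2,\ldots,m-1,m,\ldots,m,m-1,\ldots,2,1)
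\]
be the weight supported in $K$ whose entries from $m$ to $q$ equal $m$. We have
$(\beta,\beta)=2m$.

\begin{proposition} \label{prop:A}
If $(v,w)$ contains the pattern $(K,J)$, we have
\[
\dim\C[N]^{v,w}_\beta\geq m+1 \quad\text{and}\quad \dim(R_{v,w})_\beta\leq2.
\]
In particular, $R_{v,w}\neq\C[N]^{v,w}$.
\end{proposition}

\begin{proof}
By (\ref{eq:pattern}) and Lemma~\ref{lem:neutral}, we may compute in type $A_{3m}$.
The elements of $N^J$ are the block matrices
\begin{equation} \label{eq:blocks}
\begin{pmatrix}1&A&C\\0&1&B\\0&0&1\end{pmatrix}.
\end{equation}
The $m+1$ coefficients of the polynomial $\det(C-\lambda AB)$ in $\lambda$ are non
zero $L_J$-invariants of weight $\beta$. They have different degrees in $C$, so they
are linearly independent. By (\ref{eq:Levi}), this proves the first inequality.

A $J$-neutral weight $d$ is affine on each of the intervals $[0,m]$, $[m,q]$ and
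$[q,3m+1]$, where $d_0=d_{3m+1}=0$. Thus $d_m=md_1$, $d_q=md_{3m}$, and $m+1$ divides
$d_m-d_q$. If $d\leq\beta$, it follows that $d=0$ or $d=\beta$. By
Lemma~\ref{lem:neutral}, it remains to show that $\cc(J)$ contains at most two rigid
modules $M$ of dimension vector $\beta$. By (\ref{eq:CB}), such a module satisfies
$\dim\End(M)=m$.

We describe $M$ by maps $x:M_j\to M_{j+1}$ and $y:M_{j+1}\to M_j$ such that $xy=yx$
at each vertex. Then $t=xy$ is a nilpotent endomorphism of $M$. For $j<m$, the map
$x:M_j\to M_{j+1}$ is injective. Indeed, if $u\in M_j$ and $xu=0$, then $xyu=0$, so
$yu=0$ by induction on $j$, and $u$ lies in the socle. Dually, $y:M_{j+1}\to M_j$ is
surjective for $j<m$. Hence $t^{m-1}=x^{m-1}y^{m-1}$ is non zero on $M_m$, and $t$
has a single Jordan block on $M_m$. By symmetry, $x:M_j\to M_{j+1}$ is surjective
for $j\geq q$ and $t$ has a single Jordan block on $M_q$.

Consider the maps $x:M_m\to M_{m+1}$ and $y:M_{m+1}\to M_m$. Their composition has
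rank $m-1$. Suppose that neither is bijective. Then the image of $y$ is $tM_m$, which
is also the image of $M_{m-1}\to M_m$. So $S_m$ occurs in the top of $M$. Dually, it
occurs in the socle. We obtain a non zero endomorphism of $M$ which vanishes on
$M_q$. As $1,t,\ldots,t^{m-1}$ are linearly independent on $M_q$, this gives
$\dim\End(M)>m$, a contradiction.

Suppose that $x:M_m\to M_{m+1}$ is bijective. We claim that $x:M_j\to M_{j+1}$ is
bijective whenever $m\leq j<q$. Let $j>m$ and assume that $x:M_{j-1}\to M_j$ is
bijective. Then $t$ has a single Jordan block on $M_j$, and $y$ vanishes on its
kernel. Since $S_j$ is not in the socle, $x$ does not vanish on this kernel. As $x$
commutes with $t$, it is injective on $M_j$, which proves the claim. Thus $M$ is
generated by one vector of $M_m$. Since $\dv P_m=\beta$, we get $M\cong P_m$. Dually,
if $y:M_{m+1}\to M_m$ is bijective, then $M$ is the injective hull of $S_m$.
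\end{proof}

Taking $m=2$, we see that $R_{v,w}\neq\C[N]^{v,w}$ for some $v\leq w$ in each type
$A_n$, $n\geq6$. For large $n$, this is the typical situation.

\begin{theorem} \label{thm:almost all}
Let $W$ be the symmetric group on $n$ letters. Among the pairs $v\leq w$, the
proportion of those with $R_{v,w}=\C[N]^{v,w}$ tends to $0$ as $n$ tends to infinity.
\end{theorem}

\begin{proof}
Suppose that, in some window of seven consecutive positions, the values of $v$ are in
the relative order $2154376$ and those of $w$ in the relative order $6734512$. Then
$(v,w)$ contains the pattern of section~\ref{ss:A} with $m=2$. For independent
uniform permutations $v$ and $w$, this happens in a given window with probability
$c=(7!)^{-2}$, independently for disjoint windows. By Proposition~\ref{prop:A}, the
number of pairs $v\leq w$ with $R_{v,w}=\C[N]^{v,w}$ is at most
$(n!)^2(1-c)^{\lfloor n/7\rfloor}$.

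We now bound the number of all pairs $v\leq w$ from below. Put
\[
r_v(i,j)=|\{a\leq i \mid v(a)\leq j\}|.
\]
We have $v\leq w$ if and only if $r_v\geq r_w$ everywhere. Let
$k=\lceil n^{2/3}\rceil$. Consider the pairs such that $v(a)=a$ and $w(a)=n+1-a$
whenever $a\leq k$ or $a>n-k$. They correspond to the pairs $(v',w')$ of permutations
of the $n-2k$ middle letters. If $i$ or $j$ lies outside $[k,n-k]$, then $r_v(i,j)$
takes the largest possible value $\min(i,j)$. Otherwise, we have
\[
r_v(i,j)-r_w(i,j)=k+r_{v'}(i-k,j-k)-r_{w'}(i-k,j-k).
\]
For uniform $v'$ and $w'$, the last two terms are hypergeometric variables with the
same mean. By Hoeffding's inequality \cite{Hoe63}, each deviates from its mean by
$k/2$ or more with probability at most $2\exp(-k^2/2n)$. Summing over $i$ and $j$, we
find that $v\leq w$ with probability tending to $1$. Thus, for large $n$, there are
at least $\frac12(n!)^2n^{-4k}$ pairs $v\leq w$. The proportion in question is at
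most $2n^{4k}(1-c)^{\lfloor n/7\rfloor}$, which tends to $0$.
\end{proof}

\section{Cluster structure in small rank} \label{s:small}

In this section, we prove the first assertion of Theorem~\ref{thm:main} b). The
category $\cc_{v,w}$ does not change when we enlarge the diagram, so we may assume
that $\Delta=A_5$. Then $\Lambda$ is tame. We grade it by path length, so that the
layers of an indecomposable graded module are supported alternately on the odd and on
the even vertices. We write their dimension vectors as triples, respectively pairs.

\begin{theorem}[Geiss--Leclerc--Schr\"oer \cite{GLS05}] \label{thm:A5}
Let $Z$ be an indecomposable irreducible component without a dense orbit. Its generic
module $M$ is gradable. There are coprime integers $a,b\geq0$ such that the layers of
$M$, in this order or in the opposite order, have the dimension vectors
\[
b\,(1,1),\qquad (a+b)\,(1,2,1),\qquad (3a+b)\,(1,1),\qquad a\,(1,2,1).
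\]
If $ab=0$, then $M$ is a simple regular module in a homogeneous tube of the tame
concealed algebra formed by its three non zero layers.
\end{theorem}

\begin{proposition} \label{prop:A5}
In type $A_5$, we have $R_{v,w}=\C[N]^{v,w}$ for all $v\leq w$.
\end{proposition}

\begin{proof}
We proceed by induction on the weight. By Theorems~\ref{thm:phi} d) and
\ref{thm:Leclerc} b), it suffices to show that $\rho_Z\in R_{v,w}$, where $Z$ is as
in Theorem~\ref{thm:A5} and its generic module $M$ lies in $\cc_{v,w}$. We may assume
that $R_{v,w}$ contains all elements of $\C[N]^{v,w}$ whose weight is smaller than
$\beta=\dv M$.

Suppose first that $ab\neq0$. Comparing the dimensions of the first two layers, and
those of the last two, we see that every simple module occurs in the top and in the
socle of $M$. Hence the torsion class $\cc_w$ and the torsion-free class $\cc^v$ both
equal $\mod\Lambda$. Then $\C[N]^{v,w}=\C[N]$ is generated by the matrix entries,
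which are characters of rigid uniserial modules.

Suppose now that $ab=0$. Let $J$ be the support of the middle layer. Either
$J=\{1,3,5\}$ and $\beta=(1,2,2,2,1)$, or $J=\{2,4\}$ and $\beta=(2,3,4,3,2)$. In both
cases, $\beta$ is $J$-neutral. The simple modules of the middle layer have defect
zero, so they are regular, and they admit no non zero map to or from $M$. Thus $M$
lies in $\cc(J)$ and $\rho_Z$ lies in $D_J^0$. The outer layers show that each $S_i$
with $i\notin J$ occurs both in the top and in the socle of $M$.

We claim that $D_J\subseteq\C[N]^{v,w}$. Call \emph{level} of a positive root the
number of vertices outside $J$ in its support. Suppose that $N'(w)$ is not contained
in $N_J$. Among its roots of positive level, choose a root $\alpha$ of minimal level.
A root of level at least two is a sum of two roots of positive level, and if it is a
root of $N'(w)$, then so is one of the summands. Hence $\alpha$ has level one. Let
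$i\notin J$ be the corresponding vertex.

By (\ref{eq:Levi}), the restriction $f$ of $\rho_Z$ to $N^J$ is $L_J$-invariant. So
the elements of the Lie algebra of $N^J$ which annihilate $f$, for the action by right
translation, form an $L_J$-submodule. It contains the root vector of $\alpha$. The
root vectors of level one associated with $i$ span an irreducible $L_J$-module, so it
also contains the root vector of $\alpha_i$. Since $\rho_Z(up)=f(p)$ for $u\in N_J$
and $p\in N^J$, the function $\rho_Z$ is invariant on the right under the root
subgroup of $\alpha_i$. This contradicts Theorem~\ref{thm:phi} b). Thus
$N'(w)\subseteq N_J$. The same argument on the left, using $\rho_Z(pu)=f(p)$, gives
$N(v)\subseteq N_J$. This proves the claim.

Let $J=\{1,3,5\}$. The elements of $N^J$ are the matrices (\ref{eq:blocks}) with
blocks of size $2\times2$. The invariants of $L_J=SL_2^3$ of weight $\beta$ have
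degrees $(0,0,2)$, $(1,1,1)$ or $(2,2,0)$ in $(A,B,C)$. In each of these degrees,
there is exactly one invariant up to a scalar. Hence $(D_J)_\beta$ has the basis
\[
\det C,\qquad \det(C-AB),\qquad \det A\,\det B.
\]
Up to sign, the first two elements are the upper right minors of sizes $2$ and $4$.
These are the characters of $P_2$ and $P_4$, which lie in $\cc_{v,w}$ by the claim.
The third is a product of two elements of $D_J$ of smaller weight. So $\rho_Z$ lies in
$R_{v,w}$.

Let $J=\{2,4\}$. The blocks have sizes $1,2,2,1$. As a variety with an action of
$L_J=SL(V)\times SL(V')$, the group $N^J$ is the space of the tuples formed by a
scalar $s$, vectors $u_1,u_2\in V$ and $u_1',u_2'\in V'$, and a linear map
$A:V\to V'$. We apply the first fundamental theorem of invariant theory to $SL(V)$ and
then to $SL(V')$. It shows that $D_J^0$ is generated by
\[
s,\qquad u_1\wedge u_2,\qquad u_1'\wedge u_2',\qquad \det A,\qquad
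Au_i\wedge u_j'\quad(1\leq i,j\leq2).
\]
The coefficient of $\alpha_3$ in the weight of each of these generators is at most
$3$, whereas its coefficient in $\beta$ is $4$. Hence $\rho_Z$ is a polynomial in
elements of $D_J$ of smaller weight, and it lies in $R_{v,w}$.
\end{proof}

\begin{proposition} \label{prop:reachable}
In type $A_5$, all basic cluster-tilting objects of $\cc_{v,w}$ are related by
mutations. Thus $\ca^+(T)=R_{v,w}$ for each $T$.
\end{proposition}

\begin{proof}
Let $T$ be M\'enard's cluster-tilting object and $Q$ the non frozen part of its
quiver. By \cite{Men22}, cf.~section~4 of \cite{CK22}, the quiver $Q$ has a reddening
sequence and is a full subquiver of a quiver in the mutation class of $\C[N]$. This
class is of type $E_8^{(1,1)}$ \cite{GLS05}. Hence the connected components of $Q$ are
mutation-finite. None of them is of type $X_6$ or $X_7$, and none has a triple arrow
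\cite{FST12}. None comes from a once-punctured closed surface, since such a quiver has
no reddening sequence.

By a theorem of Plamondon--Yurikusa \cite{PY23}, the $g$-vector fan of such a quiver
is dense. Its maximal cones are spanned by the indices, in the stable category, of the
summands of the cluster-tilting objects reachable from $T$ \cite{FK10}. If $T'$ is any
cluster-tilting object, the indices of its non projective summands form a basis, and a
rigid object is determined by its index \cite{DK08}. By density, the interior of the
cone of $T'$ contains a lattice point of a reachable cone. It follows that $T'$ is
reachable. Finally, each rigid object is a summand of a cluster-tilting object
\cite{BIRS09}, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part a) is Theorem~\ref{thm:upper}. The first assertion of b) follows from
Propositions~\ref{prop:A5} and \ref{prop:reachable}. Every other diagram contains
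$D_4$ or $A_6$, so the second follows from Propositions~\ref{prop:D4} and
\ref{prop:A}. Part c) is Theorem~\ref{thm:almost all} and part d) is contained in
Proposition~\ref{prop:D4}.
\end{proof}

\section{Cluster reduction} \label{s:reduction}

M\'enard's ice quiver for $\cR_{v,w}$ arises from the one of
Geiss--Leclerc--Schr\"oer for $\cc_w$ by mutations, freezings and deletions of frozen
vertices. Cao and Keller call this a \emph{cluster reduction}, and they ask in
section~6 of \cite{CK22} when it preserves the equality of the cluster algebra with
the upper cluster algebra. For $\cc_w$, both algebras with non invertible coefficients
equal a polynomial ring \cite{GLS11}. Theorem~\ref{thm:main} therefore has the
following consequence.

\begin{corollary}
With non invertible coefficients, M\'enard's cluster reduction preserves the equality
$\ca^+=\cu^+$ for all $v\leq w$ if and only if $\Delta=A_n$ with $n\leq5$. In types
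$D$ and $E$, it can transform a polynomial ring into a non noetherian algebra.
\end{corollary}

With invertible coefficients, M\'enard's reduction does preserve the equality, by
\cite{CGGLSS}. We do not know whether every cluster reduction of the seeds of
Geiss--Leclerc--Schr\"oer does. We also do not know whether all cluster-tilting
objects of $\cc_{v,w}$ are related by mutations in arbitrary type. The results of
sections~\ref{s:upper} and \ref{s:obstructions} hold whatever the answer to this
question may be.

\end{document}
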